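# Polynomial-time path integral simulation of nondegenerate anyons, bosons and fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Path integral simulations of anyons sample bosonic paths and reweight them by a braiding phase. At a fixed ratio of the temperature to the Fermi temperature, the cost of this reweighting grows exponentially with the particle number $N$. We give a path integral algorithm that computes the partition function, energy and density of $N$ anyons in a two-dimensional harmonic trap to accuracy $\varepsilon$ in time polynomial in $N$ and $1/\varepsilon$, provided the temperature exceeds a fixed multiple of the Fermi temperature. The bound holds uniformly from bosons to fermions, allows a finite-range repulsion, and includes the error from the finite number of beads. The main step is a nested estimator whose cost in a box is exponential in the perimeter rather than the area.

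Keywords: anyons; bosons; fermions; path integral; sign problem

## I. INTRODUCTION

Identical particles in the plane can acquire an arbitrary phase $\theta=\pi\nu$ under exchange [1,2], and this phase has been observed in quantum Hall interferometers [3]. Bosons have $\nu=0$ and fermions have $\nu=1$. For intermediate $\nu$ the many-body problem is unsolved even without interactions. The second virial coefficient is known exactly [4], the third and fourth have been computed from winding numbers of Brownian paths [5], and the thermodynamic limit of the ground state energy was established recently [6].

Path integral molecular dynamics (PIMD) is efficient for bosons [7]. Xiong and Xiong [8] extended it to anyons by reweighting bosonic ring polymers with a phase $e^{-i\theta Q}$. They applied it to two and four particles and noted two obstacles: the discretization error of $Q$, and a sign problem that rules out large systems even at small $\nu$. The second obstacle persists at high temperature. For orientation, the second virial correction in a trap gives the average phase

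$$
\langle e^{-i\theta Q}\rangle\approx\exp\left[-\tfrac14\nu(2-\nu)N^2(\beta\hbar\omega)^2\right], \tag{1}
$$

which is exponentially small in $N$ at fixed degeneracy $N(\beta\hbar\omega)^2$. Extrapolations in a statistics parameter [8,9] and restricted paths [10] avoid this cost, but come without error bounds.

Cluster expansions converge for dilute Bose and Fermi gases [11], and they give provably efficient algorithms for lattice systems at high temperature [12]. Anyons present a further difficulty. A loop of linear size $R$ has weight of order $e^{-cR}$, but it rotates the fugacity by a phase throughout an area of order $R^2$. Contour algorithms [13] handle interiors that are in stable phases. Here the interiors are unstable, and for small or irrational $\nu$ they are arbitrarily close to stability.

In this paper we prove that both obstacles of Ref. [8] can be overcome in polynomial time when $N(\beta\hbar\omega)^2$ is below an absolute constant. To our knowledge no such algorithm was known for $0<\nu<1$. We use contour methods from Pirogov–Sinai theory [14], the Kotecký–Preiss theorem [15], and the finite lattice method [16]. The nesting of Monte Carlo averages follows the idea of multilevel algorithms [17], and the decoupling of separated regions is the path integral form of the gauge removal in Ref. [18]. The new element is a nested estimator whose variance is controlled by the positivity of the anyon partition function, without any expansion of the unstable interiors.

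Section II states the result and reduces the problem to boxes of side $O(\ln(N/\varepsilon))$. Section III treats the sign problem and the discretization in one box. Section IV computes the thermodynamics at fixed $N$, and Sec. V discusses the scope of the result.

## II. THEORY

### A. Anyons, bosons and fermions in a trap

In the boson gauge the Hamiltonian is

$$
H_N=\frac1{2m}\sum_j(\mathbf p_j-\hbar\mathbf a_j)^2+\sum_ju(\mathbf r_j)+\sum_{j<k}v(|\mathbf r_j-\mathbf r_k|),\qquad
\mathbf a_j=-\nu\nabla_j\sum_{k\ne j}\arg(\mathbf r_j-\mathbf r_k). \tag{2}
$$

It acts on symmetric wave functions, and is the Friedrichs extension from smooth functions that vanish near coincident points. The trap is $u=m\omega^2r^2/2$. We assume $0\le v(r)\le\lambda/r$ and $v(r)=0$ for $r\ge r_0$. This includes ideal anyons and a truncated Coulomb potential. Put $g=\lambda\sqrt{\beta m}/\hbar$ and $Z_N=\mathrm{Tr}\,e^{-\beta H_N}$.

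An *operation* is one arithmetic step on real numbers, one uniform random number, or one evaluation of an elementary or given function.

**Theorem.** *There are absolute constants $c_0,C_0,N_0>0$ with the following property. Let $0\le\nu\le1$, $N\ge N_0$, $e^{-N^{1/6}}\le\varepsilon\le1$, and*

$$
N(\beta\hbar\omega)^2\le c_0,\qquad N\beta m\omega^2r_0^2\le c_0 . \tag{3}
$$

*Let $0\le f(\mathbf r)\le1$. A randomized algorithm with at most $[N(1+g)/\varepsilon]^{C_0}$ operations returns*

$$
\ln Z_N,\qquad \beta\langle H_N\rangle,\qquad \Big\langle\sum_jf(\mathbf r_j)\Big\rangle ,
$$

*each with additive error at most $\varepsilon$, with probability at least $3/4$.*

With $k_BT_F=\hbar\omega\sqrt{2N}$, the first condition reads $T\ge T_F/\sqrt{2c_0}$. The second says that the range of $v$ is below a fixed fraction of the particle spacing.

Set $\hbar=m=1$, and choose the unit of length so that $\kappa:=\beta\omega^2=c_0/N$. Then Eq. (3) becomes $\beta\le1$ and $r_0\le1$, and $\beta\lambda\le g$. To treat the density we allow any potential with

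$$
\kappa r^2/2\le\beta u(\mathbf r)\le\kappa r^2/2+1. \tag{4}
$$

Sections II and III also apply to $\kappa=0$. For a fugacity $z>0$ put $\zeta=z/(2\pi\beta)$, so that $z\le2\pi\zeta$. We always take $\zeta$ below a small absolute constant. The letters $C,c$ denote positive absolute constants that do not depend on $c_0$.

### B. The path integral as a gas of loops

Divide the plane into closed unit squares, called *cells*, centred at $x\in\mathbb Z^2$. For a set $V$ of cells, $[V]$ is their union and $|V|$ their number. Two cells are *adjacent* if they intersect, and connectedness refers to this relation. The set $V^+$ consists of $V$ and all cells adjacent to it.

A finite set $V$ is *simple* if every cell outside $V$ can be joined to infinity by steps across edges without entering $V$. Equivalently, $\mathbb R^2\setminus[V]$ is connected. Rectangles, intersections of simple sets, and components of simple sets are simple.

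Let $Z_n(V)$ be the partition function of $n$ anyons in the interior of $[V]$ with Dirichlet boundary conditions. Define

$$
Z(V;t)=\sum_{n\ge0}z^ne^{tn}Z_n(V),\qquad Z(V)=Z(V;0)\ge1 . \tag{5}
$$

The Hamiltonian is self-adjoint, so the min–max principle gives

$$
0\le Z_n(V')\le Z_n(V)\qquad\text{for }V'\subset V. \tag{6}
$$

A permutation cycle of length $k=k(\gamma)$ is a Brownian loop $\gamma$ of duration $k\beta$. It consists of $k$ *strands* of duration $\beta$. Its *support* is the set of cells that it meets, and it is *in* $V$ if its support lies in $V$. The loop measure is

$$
\mu(d\gamma)=\sum_{k\ge1}\frac{z^k}{k}\int d^2r\,\mathcal B^{k\beta}_{\mathbf r}(d\gamma)\,e^{-\int_0^{k\beta}u(\gamma(\tau))d\tau}, \tag{7}
$$

where $\mathcal B^{k\beta}_{\mathbf r}$ is the Brownian bridge measure rooted at $\mathbf r$, with total mass $1/(2\pi k\beta)$.

For a finite set $\mathcal C$ of loops, put $W(\mathcal C)=e^{-i\nu\Theta-\mathcal U}$. Here $\Theta=\pi Q$ is the sum, over all pairs of strands, of the angle swept by their relative position. The term $\mathcal U\ge0$ is the sum over the same pairs of $\int_0^\beta v\,d\tau$. Write $\int d\mathcal C$ for $\sum_j\frac1{j!}\int\mu(d\gamma_1)\cdots\mu(d\gamma_j)$. The Feynman–Kac–Itô formula [19], applied on bounded regions away from coincident points and extended by exhaustion, gives

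$$
Z(V;t)=\int_{\mathcal C\text{ in }V}d\mathcal C\;W(\mathcal C)\prod_{\gamma\in\mathcal C}e^{k(\gamma)t}. \tag{8}
$$

We also use Eq. (8) when $t$ takes a different constant value $t_j$ on each component $V_j$ of $V$.

Let $\mathrm{ind}_\gamma(x)$ be the winding number of the closed planar curve $\gamma$ around $x$, and put

$$
\varphi_{\mathcal C}(x)=-2\pi\nu\sum_{\gamma\in\mathcal C}\mathrm{ind}_\gamma(x).
$$

**Lemma 1.** *Let $V$ be simple and disjoint from $(\mathrm{supp}\,\mathcal C)^+$. Then $\varphi_{\mathcal C}$ is constant on each component of $V$, and every finite set $\mathcal D$ of loops in $V$ satisfies*

$$
W(\mathcal C\cup\mathcal D)=W(\mathcal C)W(\mathcal D)\prod_{\gamma\in\mathcal D}e^{ik(\gamma)\varphi_{\mathcal C}(\gamma)}. \tag{9}
$$

*Moreover, for every simple $V$,*

$$
Z(V;t)=\prod_jZ(V_j;t_j),\qquad |Z(V;t)|\le Z(V;\mathrm{Re}\,t). \tag{10}
$$

*Proof.* Winding numbers are constant on connected sets that avoid the curve. Loops with nonadjacent supports are at distance at least 1, so $v$ does not couple them.

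Let $\gamma,\gamma'$ be disjoint loops of lengths $k,k'$. The map $(s,s')\mapsto\gamma(s)-\gamma'(s')$ sends a torus to the punctured plane. The $kk'$ pairs of strands form a cycle on this torus that runs $k'$ times around the first circle and $k$ times around the second. Their total angle is therefore

$$
2\pi\left[k'\,\mathrm{ind}_\gamma(\gamma')+k\,\mathrm{ind}_{\gamma'}(\gamma)\right].
$$

A loop in a simple set has winding number zero around every point outside that set. This proves Eq. (9). It also shows that loops in different components decouple, which gives the product in Eq. (10). The inequality follows by applying $Z_n(V_j)\ge0$ in each factor. ∎

A *polymer* is a nonempty finite connected set of cells. A *tangle* is a set of loops whose combined support is a polymer. Any configuration splits uniquely into tangles with nonadjacent supports. Put

$$
M(S)=\int_{\mathrm{supp}\,\mathcal C=S}d\mathcal C\prod_{\gamma\in\mathcal C}e^{8k(\gamma)},\qquad h(s)=\int_0^s\min(\kappa s',1)\,ds' .
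$$

**Lemma 2.** *There is an absolute constant $C_1$ such that, with $\delta=C_1\zeta$ and $\rho_x=\delta e^{-h(|x|)}$,*

$$
\int_{x\in\mathrm{supp}\,\gamma}e^{8k(\gamma)+30|\mathrm{supp}\,\gamma|}\mu(d\gamma)\le\rho_x, \tag{11}
$$

$$
\sum_{S\ni x}M(S)e^{20|S|}\le\rho_x . \tag{12}
$$

*Proof.* The function $h$ is 1-Lipschitz, and $h(s)\le\kappa s^2/2$. A loop that meets $x$ therefore has $\int u\ge h(|x|)-2|\mathrm{supp}\,\gamma|$. It suffices to prove Eq. (11) for $u=0$ and $h=0$, with 32 in place of 30.

Follow each half of a loop from its root. Cut it whenever it has moved a sup-distance 1 since the last cut, and let $n_1,n_2$ be the numbers of cuts. Each piece lies in a square of side 2. Hence any translate of the loop meets at most $16(n_1+n_2+2)$ cells, and the translations for which it meets $x$ have area at most $9(n_1+n_2+2)$.

Each half has density at most 2 with respect to Brownian motion. For Brownian motion the waiting times $T$ between cuts are independent and identically distributed. Since $\beta\le1$,

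$$
\Pr(n_1\ge j)\le2e^{sk}(\mathbb Ee^{-sT})^j\qquad(s>0).
$$

As $s\to\infty$ we have $\mathbb Ee^{-sT}\to0$. By the Cauchy–Schwarz inequality, $\mathbb Ee^{A(n_1+n_2)}\le C_A^k$ for every fixed $A$. Loops of length $k$ thus contribute at most $\zeta z^{k-1}C^k$, and summing over $k$ proves Eq. (11).

In a tangle with support $S\ni x$, some loop meets $x$, and the sizes of the supports add up to at least $|S|$. Hence $M(S)\le\rho_xe^{\delta|S|-30|S|}$. At most $64^n$ polymers of size $n$ contain $x$, since each is traced by a walk around a spanning tree. This gives Eq. (12). ∎

We write $\rho(V)=\sum_{x\in V}\rho_x$.

### C. Reduction to small boxes

Two polymers are *compatible* if $[S]\cap[S']=\emptyset$. The bounded components of $\mathbb R^2\setminus[S]$ are the *holes* of $S$, and $\mathrm{Int}\,S$ is the set of cells contained in holes. For compatible polymers there are two possibilities. Either one lies, together with its holes, in a hole of the other, or the two are disjoint even after their holes are filled. In the second case they are *mutually external*.

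If $V$ is simple and $S\subset V$, then $\mathrm{Int}\,S\subset V$. The set $\mathrm{Int}\,S$ is itself simple. Indeed, from any cell outside it one can move to the right until reaching infinity or $S^+$. The set $S^+$ is edge-connected, and its rightmost cell is joined to infinity in the same way.

Let $V$ be simple and $t$ constant. In Eq. (8), fix the tangles that lie in no hole of another tangle, and integrate over all other loops. Lemma 1 gives

$$
Z(V;t)=\sum_{\substack{\{S\}\text{ in }V\\ \text{mutually external}}}\prod_SA_t(S),\qquad
A_t(S)=\int_{\mathrm{supp}\,\mathcal C=S}d\mathcal C\;W(\mathcal C)\,e^{t\sum_\gamma k(\gamma)}Z(\mathrm{Int}\,S;t+i\varphi_{\mathcal C}). \tag{13}
$$

Put $K_t(S)=A_t(S)/Z(\mathrm{Int}\,S;t)$. These weights are real for real $t$, because time reversal preserves $\mu$ and reverses all angles. Let $D(S)$ be the longer side of the bounding rectangle of $S$, and put $t_D=\min\{8,1/(\delta D^2)\}$.

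**Lemma 3.** *Let $|t|\le t_D$. Every polymer with $D(S)\le D$ has $|K_t(S)|\le2M(S)$. Every simple $V$ with $D(V)\le D$ satisfies*

$$
|Z(V;t)/Z(V)-1|\le1/7, \tag{14}
$$

$$
Z(V;t)=\sum_{\substack{\{S\}\text{ in }V\\ \text{compatible}}}\prod_SK_t(S). \tag{15}
$$

*In particular, at $t=0$ there is no restriction on the size of $S$ or $V$.*

*Proof.* The function $\ln Z(V;s)$ is convex in real $s$ and nonnegative. By $|W|\le1$ and Eq. (11), it is at most $\delta|V|$ at $s=8$. Hence

$$
Z(V;|t|)\le Z(V)e^{\delta|t||V|/8}\le\tfrac87Z(V).
$$

Equation (14) follows from $|e^{tn}-1|\le e^{|t|n}-1$ and Eq. (6). Applying these bounds and Eq. (10) to $\mathrm{Int}\,S$ gives $|K_t(S)|\le\frac43M(S)$. Finally, insert $A_t(S)=K_t(S)Z(\mathrm{Int}\,S;t)$ in Eq. (13). Induction on $|V|$ gives Eq. (15). ∎

We use the following form of the Kotecký–Preiss theorem [15]. Write $\not\sim$ for incompatibility, and suppose that $a\ge0$ and

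$$
\sum_{S'\not\sim S}|K(S')|e^{a(S')+|S'|}\le a(S)\qquad\text{for all }S.
$$

Then the partition function of any finite set of polymers is nonzero, and its logarithm is $\sum_X\Phi(X)$. The sum runs over *clusters*, which are sets of these polymers that cannot be split into two compatible parts. The term $\Phi(X)$ depends analytically on the weights in $X$ alone, and

$$
\sum_{X\not\sim S}|\Phi(X)|\,e^{\sum_{S'\in X}|S'|}\le a(S).
$$

By Eq. (12), the hypothesis holds for all weights $|K|\le2M$, with $a(S)=2\rho(S^+)\le18\delta|S|\le|S|$. Taking $S=\{x\}$ gives

$$
\sum_{X:\;x\in\cup X}|\Phi_t(X)|\,e^{|\cup X|}\le C\rho_x . \tag{16}
$$

For any finite $V$, let $F_D(V;t)$ be the logarithm of the partition function of the polymers $S\subset V$ with $D(S)\le D$. It is analytic for $|t|\le t_D$ and real for real $t$.

Let $\Lambda$ be a square of cells. Let $B_x^{p,q}$ be the intersection of $\Lambda$ with the $p\times q$ rectangle whose lower left cell is $x$. For $|t|\le t_L$ define

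$$
\mathcal L(t)=\sum_{x\in\mathbb Z^2}\Big[\ln Z(B_x^{L,L};t)-\ln Z(B_x^{L-1,L};t)-\ln Z(B_x^{L,L-1};t)+\ln Z(B_x^{L-1,L-1};t)\Big]. \tag{17}
$$

By Eq. (14) and continuity in $t$, the principal logarithms in Eq. (17) coincide with the cluster sums. A cluster with a $p\times q$ bounding rectangle is counted

$$
\big[(L-p+1)_+-(L-p)_+\big]\big[(L-q+1)_+-(L-q)_+\big]
$$

times. This is 1 if $p,q\le L$ and 0 otherwise. Equation (16) therefore gives

$$
|\mathcal L(t)-F_L(\Lambda;t)|\le C\rho(\Lambda)e^{-L},\qquad |\mathcal L(0)-\ln Z(\Lambda)|\le C\rho(\Lambda)e^{-L}. \tag{18}
$$

Boxes of logarithmic side are thus sufficient. Direct reweighting in such a box would cost $e^{cL^2}$, which is still not polynomial.

## III. THE SIGN PROBLEM IN A BOX

### A. A nested estimator

Let $V$ be a simple subset of a rectangle $B$, and let $\varphi$ be real and constant on each component of $V$. We construct an estimator $Y$ of $Z(V;i\varphi)$ recursively. If $V$ is empty, set $Y=1$. Otherwise, let $\Gamma$ be a middle row or column of $B$ that halves its longer side, and put $n=|\Gamma|$. One *trial* has three steps.

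1. Draw a Poisson process of loops in $V$ with intensity $\mu$. Keep the union $\mathcal C$ of the tangles that meet $\Gamma$. Let $V'=V\setminus(\Gamma\cup(\mathrm{supp}\,\mathcal C)^+)$, and let $V_1,V_2$ be its parts on the two sides of $\Gamma$.
2. Draw an independent copy of the Poisson process. Let $J$ be the number of its loops that are not in $V'$.
3. Recursively compute independent estimates $Y_1,Y_2$ of $Z(V_j;i\varphi+i\varphi_{\mathcal C})$, $j=1,2$, using the two halves of $B$.

The trial returns

$$
X=2^J\,W(\mathcal C)\prod_{\gamma\in\mathcal C}e^{ik(\gamma)\varphi(\gamma)}\;Y_1Y_2 . \tag{19}
$$

The estimator $Y$ is the mean of $R_n=\lceil4e^{3\delta n}\rceil$ independent trials.

**Lemma 4.** *We have $\mathbb EY=Z(V;i\varphi)$ and $\mathbb E|Y-\mathbb EY|^2\le Z(V)^2$. If the sides of $B$ are at most $L$, the whole recursion uses at most $100L^7e^{12\delta L}$ trials.*

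*Proof.* Every cell removed from $V$ is edge-connected, through cells outside $V'$, to the infinite line that extends $\Gamma$. Hence $V'$, $V_1$ and $V_2$ are simple, and the recursion is well defined.

Consider sets $\mathcal C$ in $V$ all of whose tangles meet $\Gamma$. A configuration produces a given $\mathcal C$ in step 1 exactly when it consists of $\mathcal C$ and arbitrary loops in $V'$. Lemma 1 therefore gives

$$
Z(V;i\varphi)=\int d\mathcal C\;W(\mathcal C)\prod_{\gamma\in\mathcal C}e^{ik(\gamma)\varphi(\gamma)}\prod_{j=1,2}Z(V_j;i\varphi+i\varphi_{\mathcal C}).
$$

For the same reason, the law of $\mathcal C$ is $e^{-\Delta}d\mathcal C$, where $\Delta$ is the $\mu$-measure of the loops in $V$ that are not in $V'$. Given $\mathcal C$, the variable $J$ is Poisson with mean $\Delta$. Thus $\mathbb E2^J=e^{\Delta}$ and $\mathbb E4^J=e^{3\Delta}$. By induction, $X$ is unbiased.

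The induction hypothesis and Eq. (10) give $\mathbb E|Y_j|^2\le2Z(V_j)^2$, whatever the phases. Equations (10) and (6) give

$$
Z(V_1)Z(V_2)=Z(V')\le Z(V).
$$

Also $\Delta\le\delta(n+9|\mathrm{supp}\,\mathcal C|)$ by Eq. (11). Using Eq. (12), we obtain

$$
\frac{\mathbb E|X|^2}{4Z(V)^2}\le\int d\mathcal C\,e^{2\Delta}\le e^{2\delta n}\exp\Big[\sum_{S\cap\Gamma\ne\emptyset}M(S)e^{18\delta|S|}\Big]\le e^{3\delta n}.
$$

Averaging $R_n$ trials proves the variance bound.

Each side of $B$ is halved at most $\log_2L+1$ times. Along any branch of the recursion, the lengths of the cuts add up to at most $4L$. Each level multiplies the work by at most $2R_n\le10e^{3\delta n}$. The total is at most $10^{2\log_2L+2}e^{12\delta L}$. ∎

The variance is measured against $Z(V)^2$, the square of the *anyonic* partition function. The bosonic partition function, which is larger by an exponential of the area, never enters.

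### B. A finite number of beads

The winding angle has heavy tails when two particles approach each other. We therefore sample it from its exact law in close encounters.

Consider the relative position of two strands during a time $\tau$. It is a Brownian bridge from $\mathbf y$ to $\mathbf y'$. Let $\vartheta\in(-\pi,\pi)$ be the principal angle between these vectors, and put $q=|\mathbf y||\mathbf y'|/(2\tau)$. The swept angle $\Psi$ has the law [20]

$$
\Pr(\Psi=\psi)=e^{-q\cos\vartheta}\int_{\mathbb R}e^{i\alpha\psi}I_{|\alpha|}(q)\,d\alpha,\qquad\psi\in\vartheta+2\pi\mathbb Z. \tag{20}
$$

The next lemma rewrites this classical formula as a sampling rule. Related Cauchy mixtures appear in Ref. [21].

**Lemma 5.** *Let $\mathsf C$ and $\mathsf E$ be independent standard Cauchy and exponential variables. Then $\Psi$ has the law of the point of $\vartheta+2\pi\mathbb Z$ nearest to*

$$
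\xi=\mathsf C\,\operatorname{arccosh}\max\{1,\ \mathsf E/q-\cos\vartheta\}. \tag{21}
$$

*Proof.* Define the odd function

$$
G(s)=\frac1\pi\int_0^\infty e^{-q(\cosh y+\cos\vartheta)}\frac{s\,dy}{s^2+y^2}.
$$

Insert Schläfli's integral

$$
I_\alpha(q)=\frac1\pi\int_0^\pi e^{q\cos y}\cos\alpha y\,dy-\frac{\sin\pi\alpha}{\pi}\int_0^\infty e^{-q\cosh y-\alpha y}dy
$$

in Eq. (20). This gives $\Pr(\Psi=\psi)=\mathbf 1_{|\psi|<\pi}+G(\psi-\pi)-G(\psi+\pi)$. The variable $\xi$ is symmetric, and conditioning on $y=s/\mathsf C$ shows that $\Pr(\xi>s)=G(s)$ for $s>0$. Hence $\Pr(|\xi-\psi|<\pi)$ is given by the same expression. ∎

**Lemma 6.** *Let $0<\eta<1$, let the sides of $B$ be at most $L$, and let $\beta u\le H_u$ on $[B]$. Apart from its recursive calls, a trial can be carried out with a number of operations polynomial in $L$, $g$, $H_u$ and $1/\eta$. It can be coupled to an exact trial so that the two differ with probability at most $C\eta$.*

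*Proof.* Start from the Poisson process of free loops ($u=0$) rooted in $[B]$. Its mean number of strands is at most $L^2$. We abort if there are more than $n_*=\lceil L^2/\eta\rceil$ strands.

At a fixed time, the strands of the free process in the whole plane are distributed as an ideal Bose gas. Its $j$-point density is a permanent whose entries are at most the density, which is below 1. The $j$-point density is therefore at most $j!$.

*Potentials.* Put $H=H_u+L^2g^2/\eta$. For each $1\le i\le j\le n_*$, draw an independent Poisson process of points $(\tau,y)$ with unit intensity in $[0,\beta]\times[0,H/\beta]$, as in Ref. [22].

Discard a loop if, for one of its strands $i$, a point of the process $(i,i)$ has $y<u(\mathbf r_i(\tau))$. This produces the intensity $\mu$ for loops in $B$.

Replace $e^{-\mathcal U}$ by the indicator that no point of a process $(i,j)$, for strands $i<j$ of $\mathcal C$, has $y<v(|\mathbf r_i(\tau)-\mathbf r_j(\tau)|)$. Without the cutoff on $y$, this indicator has mean $e^{-\mathcal U}$ and modulus at most 1, so Lemma 4 holds for it unchanged. The cutoff matters with probability at most

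$$
CL^2\beta\int_{r<\beta\lambda/H}\frac{\lambda}{r}\,d^2r\le CL^2g^2/H\le C\eta .
$$

*Beads.* Sample each strand at the times $j\beta/P$ and at the times of all the above points. Abort if there are more than $P$ such points. This has probability at most $\eta$ when $P\ge n_*^2H/\eta$. Put $b=P^{-1/3}$, and consider three bad events.

(i) Some strand varies by more than $b$ within a time slice. By the Gaussian tail bound, this has probability at most $Cn_*Pe^{-cP^{1/3}}$.

(ii) At some bead time, a strand in $[B]$ has two other strands within distance $2b$. By the bound on the three-point density, this has probability at most $CL^2Pb^4=CL^2P^{-1/3}$.

(iii) Event (i) does not occur, but a loop meets a cell of $B^+$ in which it has no bead. For a fixed loop shape, the translations that put a bead in a given cell form a union of unit squares. Enlarging each square by $b$ on all sides multiplies the area by at most $(1+2b)^2$, as one sees by enlarging horizontal and then vertical sections. With Eq. (11) for $u=0$, this event has probability at most $CL^2b$.

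A polynomially large $P$ makes the sum of these probabilities at most $\eta$.

Outside the bad events, the beads determine all supports and tangles. They also determine $\varphi_{\mathcal C}$ on $V'$, through the winding numbers of the bead polygons. If two strands begin a slice more than $2b$ apart, their swept angle in that slice is the principal angle. The remaining pairs in each slice are disjoint. Given the beads, their angles are therefore independent, and Lemma 5 samples them exactly. ∎

Lemmas 4 and 6 already treat the uniform gas in the grand canonical ensemble.

**Corollary.** *Let $u=0$, and let $\Lambda$ be an $n\times n$ square of cells. For $\zeta$ below an absolute constant, every $\nu$, and every $0<\varepsilon<1$, one can compute $\ln Z(\Lambda)$ to within $\varepsilon$, with probability at least $3/4$, in $C[n(1+g)/\varepsilon]^{C}$ operations.*

*Proof.* Take $L=\lceil\ln(Cn^2/\varepsilon)\rceil$ in Eq. (18). Estimate each of the $O((n+L)^2)$ terms of Eq. (17) by averaging polynomially many copies of $Y$, and apply Chebyshev's inequality and a union bound. The total number of trials is polynomial, because $e^{12\delta L}$ is. In Lemma 6, take $\eta$ much smaller than the reciprocal of this number. ∎

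## IV. CALCULATION OF THE THERMODYNAMICS AT FIXED PARTICLE NUMBER

### A. Dependence on the phase of the fugacity

Return to the trap, and put $L=\lceil10\ln(N/\varepsilon)\rceil$. For large $N$ we have $L\le20N^{1/6}$. Let $\Lambda$ consist of the cells with $|x|_\infty\le2\sqrt{L/\kappa}$. For large $N$, every cell of $\Lambda$ has $\kappa|x|\le1$ and hence $h(|x|)=\kappa|x|^2/2$. Outside $\Lambda$ we have $h\ge2L$. It follows that

$$
c\zeta/\kappa\le\rho(\Lambda)\le C\zeta/\kappa,\qquad\sum_{x\notin\Lambda}\rho_x\le Ce^{-L}\zeta/\kappa . \tag{22}
$$

Let $d_0$ be a large absolute constant. Let $\sigma(V)$ be the $\mu$-measure of the loops in $V$ with $k=1$ and $D(\mathrm{supp}\,\gamma)\le d_0$. For $V\subset\Lambda$,

$$
c\rho(V)\le\sigma(V)\le\rho(V),
$$

with $c$ independent of $d_0$. The lower bound follows from Eq. (4) by counting only loops that stay in a single cell, which have probability bounded below because $\beta\le1$.

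**Lemma 7.** *Choose $d_0$ large and then $\delta$ small. For $V\subset\Lambda$, $d\ge d_0$, $|t|\le t_d/2$ and $j=1,2,3$,*

$$
|\partial_t^jF_d(V;t)-e^t\sigma(V)|\le\sigma(V)/100. \tag{23}
$$

*Proof.* Regard $F_{d_0}$ as a function of the complex fugacity $w=ze^t$. Let $z'$ be the fugacity at which the constant of Lemma 2 equals $\delta'=1/(8d_0^2)$. For $|w|\le z'$, every partition function on at most $d_0^2$ cells, with any phases, lies within $e^{1/8}-1<1/7$ of 1. The weights with $D(S)\le d_0$ are therefore analytic in this disc, and are bounded by twice the majorant $M$ at fugacity $z'$.

By Eq. (16), $F_{d_0}$ is analytic in the disc and bounded by $C(z'/z)\rho(V)$. It vanishes at $w=0$, and its linear term is $(w/z)\sigma(V)$. Cauchy's estimate gives

$$
|F_{d_0}(V;t)-e^t\sigma(V)|\le C\delta d_0^2\rho(V)\qquad(|t|\le8).
$$

For $D>d_0$, Eq. (16) gives $|F_D-F_{D-1}|\le Ce^{-D}\rho(V)$ on $|t|\le t_D$. Apply Cauchy's estimate in $t$ to each term, and use $t_D^{-j}\le CD^6$. The left side of Eq. (23) is then at most $C(\delta d_0^2+e^{-d_0/2})\rho(V)$, which proves the claim. ∎

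The derivative $\partial_tF_d(V;0)$ is real, and $1-\cos\varphi\ge2\varphi^2/\pi^2$ for $|\varphi|\le\pi$. Integrating the case $j=2$ twice therefore gives

$$
\mathrm{Re}\,F_d(V;i\varphi)-F_d(V;0)\le-c\varphi^2\rho(V),\qquad|\varphi|\le\min(\pi,t_d/2). \tag{24}
$$

Recall that $\kappa=c_0/N$. By Eq. (22), there is an absolute constant $C_2$ such that $\sigma(\Lambda)\le N/2$ at $\zeta=c_0/C_2$ and $\sigma(\Lambda)\ge2N$ at $\zeta=C_2c_0$. We restrict $\zeta$ to this interval, so that $cN\le\rho(\Lambda)\le CN$. We fix $c_0$ so small that every smallness requirement on $\delta$ holds throughout the interval, and then take $N_0$ large.

**Lemma 8.** *For real $\varphi$,*

$$
|Z(\Lambda;i\varphi)|\le\big(e^{-cN\varphi^2}+e^{-c\sqrt N}\big)Z(\Lambda)\qquad(|\varphi|\le\pi), \tag{25}
$$

$$
|Z(\Lambda;i\varphi)-e^{\mathcal L(i\varphi)}|\le CNe^{-L}Z(\Lambda)\qquad(|\varphi|\le\min(\pi,t_L/2)). \tag{26}
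$$

*Proof.* We adapt the treatment of unstable phases in Ref. [14]. Take $d\ge d_0$ with $|\varphi|\le t_d/2$, and call $S$ *large* if $D(S)>d$.

In Eq. (13), fix the family $\mathcal F$ of large external polymers. The other external polymers lie in

$$
O_{\mathcal F}=\Lambda\setminus\bigcup_{S\in\mathcal F}(S^+\cup\mathrm{Int}\,S).
$$

They are too small to surround a member of $\mathcal F$, so their interiors also lie in $O_{\mathcal F}$. Expanding these interiors by Eq. (15) gives

$$
Z(\Lambda;i\varphi)=\sum_{\mathcal F}e^{F_d(O_{\mathcal F};i\varphi)}\prod_{S\in\mathcal F}A_{i\varphi}(S). \tag{27}
$$

By Eq. (10), $|A_{i\varphi}(S)|\le M(S)Z(\mathrm{Int}\,S)$.

Compare the cluster expansions of $\ln Z(\Lambda)$ and of $F_d(O_{\mathcal F};0)+\sum_S\ln Z(\mathrm{Int}\,S)$. A cluster missing from the second expression either meets some $S^+$, or lies in $O_{\mathcal F}$ and contains a large polymer. By Eq. (16), the two expressions differ by at most $\sum_S|S|+Ce^{-d}\rho(O_{\mathcal F})$. Together with Eq. (24), this bounds the modulus of the term $\mathcal F$ in Eq. (27) by

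$$
Z(\Lambda)\,e^{-(c\varphi^2-Ce^{-d})\rho(O_{\mathcal F})}\prod_{S\in\mathcal F}M(S)e^{|S|}. \tag{28}
$$

For $d=L$, Eq. (12) shows that the terms with $\mathcal F\ne\emptyset$ sum to at most $CNe^{-L}Z(\Lambda)$. Equations (18) and (24) then give Eq. (26).

For Eq. (25), let $\varphi\neq0$ and take $d=d_0+\lceil2\ln(\pi/|\varphi|)\rceil$. Then $d^2|\varphi|\le Cd_0^2$, so $|\varphi|\le t_d/2$ for small $\delta$. Also $e^{-d}\le e^{-d_0}\varphi^2$.

To sum Eq. (28), let each large polymer in $\Lambda$ occur independently, with a Poisson multiplicity of mean $M(S)e^{3|S|}$. Consider the event that every member of $\mathcal F$ occurs once and that every other occurring polymer lies in the interior of a member of $\mathcal F$. These events are disjoint for different $\mathcal F$. Each polymer excluded by the event meets $O_{\mathcal F}$ or some $S^+$. Bounding the probabilities from below by Eq. (12), we obtain

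$$
\sum_{\mathcal F}e^{-e^{-d}\rho(O_{\mathcal F})}\prod_{S\in\mathcal F}M(S)e^{2|S|}\le1 .
$$

For large $d_0$ it follows that

$$
\frac{|Z(\Lambda;i\varphi)|}{Z(\Lambda)}\le\max_{\mathcal F}\exp\Big[-c\varphi^2\rho(O_{\mathcal F})-\sum_{S\in\mathcal F}|S|\Big].
$$

Finally,

$$
\rho(\Lambda\setminus O_{\mathcal F})\le\delta\sum_S(|S|+2)^2\le\Big(\sum_S|S|\Big)^2 .
$$

Thus either $\rho(O_{\mathcal F})\ge\rho(\Lambda)/2$ or $\sum_S|S|\ge\sqrt{\rho(\Lambda)/2}$. This proves Eq. (25). ∎

### B. Partition function, energy and density

We now complete the proof of the Theorem. Put $\varphi_*=N^{-2/5}$. For large $N$ we have $\varphi_*\le t_L/2$ and $e^{-cN\varphi_*^2}+e^{-c\sqrt N}\le e^{-L}$. Fourier inversion of Eq. (5) and Lemma 8 give

$$
p(z):=\frac{z^NZ_N(\Lambda)}{Z(\Lambda)}=\frac1{Z(\Lambda)}\int_{-\varphi_*}^{\varphi_*}e^{\mathcal L(i\varphi)-iN\varphi}\frac{d\varphi}{2\pi}+O(Ne^{-L}). \tag{29}
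$$

By Eq. (18), we may replace $\mathcal L$ by $F_L(\Lambda;\cdot)$ here with the same error.

*Choice of fugacity.* Cover the allowed interval of $\ln z$ by a grid of spacing $1/N$. By Lemma 7, $F_L'(0)$ passes through $N$ on this interval, and its derivative $F_L''(0)$ with respect to $\ln z$ lies between $cN$ and $CN$. Some grid point therefore has $|F_L'(0)-N|\le C$. At this point, uniformly for $|\varphi|\le\varphi_*$,

$$
F_L(i\varphi)-F_L(0)-iN\varphi=-\tfrac12F_L''(0)\varphi^2+O(\varphi_*+N\varphi_*^3).
$$

The remainder tends to zero as $N\to\infty$, so $p(z)\ge c/\sqrt N$.

The algorithm estimates $\ln Z(\Lambda)-N\ln z$ to within 1 at every grid point, using $\mathcal L(0)$, and selects the smallest value. This quantity equals $\ln Z_N(\Lambda)-\ln p(z)$. The selected fugacity therefore also has $p(z)\ge c/\sqrt N$, with $c$ reduced by a factor $e^2$.

*Removal of the walls.* By Eqs. (16) and (22), every larger square $\Lambda'$ satisfies $\ln Z(\Lambda')-\ln Z(\Lambda)\le CNe^{-L}$. Using Eq. (6) and letting $\Lambda'$ grow gives

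$$
0\le z^N[Z_N-Z_N(\Lambda)]\le CNe^{-L}Z(\Lambda).
$$

Consequently

$$
Z_N=\big[1+O(N^{3/2}e^{-L})\big]\,z^{-N}\int_{-\varphi_*}^{\varphi_*}e^{\mathcal L(i\varphi)-iN\varphi}\frac{d\varphi}{2\pi}. \tag{30}
$$

*Cost.* By Eqs. (23) and (24), the function $e^{F_L(i\varphi)-iN\varphi}$ has modulus at most $CZ(\Lambda)$ and derivative at most $CNZ(\Lambda)$. Since $p(z)\ge c/\sqrt N$, a Riemann sum with polynomially many nodes evaluates Eq. (30) to relative error $(\varepsilon/N)^4$.

At each node, Eq. (17) contains $O(NL/c_0)$ boxes. Each has $|Z(B;i\varphi)|\ge\frac67Z(B)$ by Eq. (14). By Lemma 4 and Chebyshev's inequality, polynomially many copies of $Y$ determine all their logarithms to any prescribed inverse polynomial accuracy, with failure probability at most $1/100$.

Each copy uses at most $100L^7e^{12\delta L}$ trials, which is polynomial in $N/\varepsilon$. On $\Lambda$ we have $\beta u\le CL$. Lemma 6 therefore implements all trials in polynomial time, with total failure probability at most $1/100$. We obtain $\ln Z_N$ to within $\varepsilon'=(\varepsilon/N)^3$.

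*Density.* Replace $\beta u$ by $\beta u+sf$ with $0\le s\le1$, as Eq. (4) allows. Then $-\partial_s\ln Z_N|_{s=0}=\langle\sum_jf(\mathbf r_j)\rangle$. Duhamel's formula gives $0\le\partial_s^2\ln Z_N\le N^2$. A difference quotient with step $\varepsilon/N^2$ has error at most $\varepsilon/2+2N^2\varepsilon'/\varepsilon\le\varepsilon$.

*Energy.* The conditions (3) remain true when $\beta$ decreases. At the selected fugacity, $z^NZ_N(\beta)\ge c/\sqrt N$. The bound $|W|\le1$ and the one-particle partition function of the oscillator give

$$
z^NZ_N(\beta/2)\le\exp\Big[\sum_{k\ge1}\frac{z^k}{k\,(k\beta\omega/2)^2}\Big]\le e^{CN}.
$$

Hence $\langle e^{\beta H_N/2}\rangle\le e^{CN}$. Since $H_N\ge0$, this implies

$$
0\le\beta^2\partial_\beta^2\ln Z_N\le\langle(\beta H_N)^2\rangle\le CN^2,
$$

and the same bound holds at every smaller $\beta$. A backward difference with relative step $c\varepsilon/N^2$ gives $\beta\langle H_N\rangle$ to within $\varepsilon$.

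Three evaluations of $\ln Z_N$ suffice for all three quantities, and their combined failure probability is below $1/4$. None of the constants depends on $\nu$. This proves the Theorem. ∎

## V. SUMMARY AND DISCUSSION

We have shown that the partition function, energy and density of nondegenerate trapped anyons can be computed from the path integral in polynomial time, for every statistics parameter. Compared with the reweighting method of Ref. [8], the exponential cost in $N$ is removed, the discretization error of the braiding phase is controlled uniformly in $\nu$, and fermions are reached without extrapolation. The reason is that braiding affects a separated region only through a phase of its fugacity, and such a phase cannot increase the modulus of its partition function. In a box of side $L$, the remaining cancellations cost $L^{O(1)}e^{12\delta L}$ trials, and $L$ need only be logarithmic in $N/\varepsilon$.

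The result has definite limits. The constant $c_0$ given by the proof is very small, and neither it nor the degree $C_0$ has been optimized. The degenerate regime and the untruncated Coulomb interaction, which occur in the few-particle examples of Ref. [8], are not covered. The algorithm has not been implemented, and we make no claim about its practical speed. The estimator of Sec. III A uses small density to bound its variance, but its unbiasedness does not depend on that bound, so it could be tested at higher densities.

**Data availability.** No data were generated in this work.
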